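\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{booktabs}
\usepackage{hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{Result #1.} \emph{#2}\par\medskip}

\begin{document}

\title{Two Scalar-Wave Greybody Factors Determine a Symmetric Wormhole and Its Dark Matter Halo}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that scalar-wave signatures completely determine a static, spherically symmetric wormhole and the halo around it. For a mirror-symmetric wormhole, the greybody factors of any two multipoles on any frequency interval fix the throat radius, the redshift function and the shape function at all radii, and hence the density profile. No phase information, WKB approximation or parametric model is used. The condition imposed at large radius admits Navarro-Frenk-White, finite Thomas-Fermi and pseudo-isothermal halos. The reconstruction is explicit and, for full-spectrum data, the potentials obey a weighted Lipschitz estimate with explicit constants. The number two is optimal: each wormhole shares any single greybody factor with an infinite-dimensional family of others. Without mirror symmetry, two reflection amplitudes measured on one side determine both sides up to exactly one constant, the relative clock rate of the two ends. We also derive exact sum rules for the matter content. They show that adding halo mass lowers the frequency-integrated opacity of the monopole and raises that of every higher multipole. Null geodesics, by contrast, leave a whole function undetermined.
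\end{abstract}

\keywords{Wormholes; Dark Matter Halos; Scalar Wave Propagation; Greybody Factors; Inverse Scattering}

\maketitle
\tableofcontents

\section{Introduction}

Bridges between separate regions of spacetime go back to Einstein and Rosen \cite{ER}. Ellis and Bronnikov found traversable examples \cite{EB}, and Morris and Thorne described the static spherical case by two free functions, the redshift function and the shape function \cite{MT}. Waves crossing such a bridge are partly reflected. The transmitted fraction of the flux, the greybody factor, has been computed for many models \cite{review,FFT}.

A wormhole in a galaxy would be surrounded by dark matter. Common descriptions are the cuspy Navarro-Frenk-White (NFW) profile \cite{NFW}, the Thomas-Fermi (TF) condensate \cite{TF} and the pseudo-isothermal (PI) profile \cite{PI}. Guvendi, Mustafa, Gurtas Dogan, Errehymy and Hassanabadi \cite{source} studied scalar waves in these backgrounds through an effective refractive index. They compared its zeros for nine combinations of halo and redshift function and proposed them as a diagnostic of the geometry; see also \cite{LV,HBS} for later work in related directions. Their comparison leaves open whether quantities measured far from the throat actually identify the wormhole and its halo.

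The closest work on this inverse question is semiclassical. V\"olkel and Kokkotas recovered symmetric double-barrier potentials from trapped modes \cite{VK}, and similar methods apply to transmission spectra \cite{VKK}. These give an approximate potential, and a model is needed to pass to the metric. Konoplya recovered the Taylor expansion of the shape function at the throat from modes of large multipole number, provided that the redshift function is known \cite{Kon}. Exact results exist in neighbouring settings. Daud\'e and Nicoleau determine black-hole data from complex scattering coefficients for infinitely many multipoles \cite{DN}. Berk and Majkrzak invert the reflectivity of a symmetric, compactly supported potential of known width \cite{BM}. Neither the latter method nor the standard theory on the line \cite{DT} covers wormhole multipoles with $\ell\ge1$. Their potentials decay only as the inverse square of the distance, and in that class distinct potentials can have identical scattering data \cite{ADM}.

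In this work we solve the inverse problem exactly, with both metric functions unknown. The central result is that two greybody factors determine a mirror-symmetric wormhole globally, and that one does not. We add a stability estimate, a complete description of the ambiguity for asymmetric wormholes, and sum rules for the halo. To our knowledge these statements are new. Several tools are borrowed: the recovery of a Green function from its phase \cite{GS}, the Gel'fand-Levitan equation and the method of spectral mappings \cite{GL,FY}, and the separation of two profiles by two angles of incidence in layered acoustics \cite{Coen}. The sum rules start from the first Zakharov-Faddeev trace identity \cite{ZF}, which has been used to compute black-hole greybody factors from a known potential \cite{LS}. We prove it for the long-range potentials that occur here.

The paper is organized as follows. Section~\ref{sec:2} gives a Helmholtz formulation that is regular at the throat. Section~\ref{sec:3} defines the class of geometries and checks that it contains the halo models. Section~\ref{sec:4} derives the reconstruction results and the sum rules. Section~\ref{sec:5} compares them with the information carried by null geodesics, and Sec.~\ref{sec:6} discusses their scope. We set $G=c=1$.

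\section{Global Helmholtz Formulation Across the Throat}\label{sec:2}

We start from the line element
\begin{equation}
ds^2=-e^{2\Phi(r)}dt^2+\frac{dr^2}{1-\epsilon(r)/r}+r^2d\Omega^2 .\label{MT}
\end{equation}
Put $N=e^{\Phi}$ and $v=N\sqrt{1-\epsilon/r}$, and define the tortoise coordinate by $dr/dx=\pm v$. Then
\begin{equation}
ds^2=N(x)^2(-dt^2+dx^2)+r(x)^2d\Omega^2,\quad x\in\mathbb R.\label{metric}
\end{equation}
We take \eqref{metric} as the definition of the spacetime, with positive functions $N\in C^1$ and $r\in C^2$, and $r\to\infty$ at both ends. Several throats are allowed. A prime denotes $d/dx$. The wormhole is called \emph{symmetric} if $N$ and $r$ are even, and we then write $r_0=r(0)$. Two copies of \eqref{MT} joined at the throat, as in \cite{MT,source}, form a symmetric wormhole.

The shape function is $\epsilon=r(1-r'^2/N^2)$. The Einstein equations give the density $\rho$ and radial pressure $p_r$:
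\begin{align}
4\pi N^2(\rho-p_r)&=\frac{N^2-r'^2}{r^2}-\frac{r''}{r},\label{E1}\\
4\pi(\rho+p_r)&=-\frac1r\Big(\frac{r'}{N^2}\Big)'.\label{E2}
\end{align}

Let $\Psi$ be the product of $e^{-i\omega t}\zeta(x)$ and a spherical harmonic of degree $\ell$, and write $\lambda=\ell(\ell+1)$. The equation $\Box\Psi=0$ becomes
\begin{equation}
(r^2\zeta')'+(\omega^2r^2-\lambda N^2)\zeta=0.\label{SL}
\end{equation}
For $\psi=r\zeta$ this takes the familiar form (see, e.g., \cite{BNV})
\begin{gather}
\psi''+\omega^2n_{\rm eff}^2\psi=0,\qquad n_{\rm eff}^2=1-V_\ell/\omega^2,\label{Helm}\\
V_\ell=\frac{r''}{r}+\lambda W,\qquad W=\frac{N^2}{r^2}.\label{V}
\end{gather}
The potential $V_\ell$ is continuous on the whole line and need not be positive.

Reference~\cite{source} uses the coordinate $r$ and the field $\chi=v^{1/2}\psi$. In those variables \eqref{Helm} reads
\begin{equation}
\frac{d^2\chi}{dr^2}+\Big[\frac{\omega^2-V_\ell}{v^2}-\frac{1}{\sqrt v}\frac{d^2\sqrt v}{dr^2}\Big]\chi=0 .
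\end{equation}
The coefficient of $\omega^2$ is $e^{-2\Phi}/(1-\epsilon/r)$, whereas the index printed in \cite{source} has $e^{-2\Phi}$ and contains no derivatives of $\Phi$. We therefore work from \eqref{Helm} and do not use that index.

\section{Admissible Redshift Functions and Dark Matter Halo Profiles}\label{sec:3}

We call a wormhole \emph{admissible} if each end has the form \eqref{MT} for large $r$, with the following property. The functions $\Phi$ and $\epsilon/r$ extend analytically to some sector $|r|>r_1$, $|\arg r|<\alpha_0<\pi/2$, and
\begin{equation}
\Phi\to\Phi_\infty,\qquad \epsilon/r\to\delta<1\label{adm}
\end{equation}
uniformly in it as $|r|\to\infty$. The constants may differ between the ends. Time is normalized by $N(+\infty)=1$. No analyticity is required in the interior, the total mass may diverge, and a solid-angle deficit $\delta$ is allowed. All wormholes below are assumed admissible.

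The zero, Teo-type and cored redshift functions of \cite{source},
\begin{equation}
\Phi=0,\quad \Phi=-\frac ar,\quad \Phi=\ln\Big[1+\frac{A}{1+(r/r_0)^n}\Big],
\end{equation}
with $A>-1$ and $n\ge1$, satisfy this condition. A halo with density scale $\rho_s$ and radial scale $R_s$ has
\begin{equation}
\epsilon(r)=r_0+8\pi\rho_sR_s^3\,[J(r/R_s)-J(r_0/R_s)],
\end{equation}
with $J$ listed in Table~\ref{tab:halo}. The TF density is cut off at its first zero, which is the edge of the condensate. All three halos satisfy \eqref{adm}, the PI halo provided that $\delta<1$. Whenever the parameters describe a wormhole, meaning $d\epsilon/dr<1$ at $r_0$ and $\epsilon<r$ for $r>r_0$, the function $r''=\frac12\,d(v^2)/dr$ is continuous. All nine combinations are then admissible.

\begin{table*}
\caption{Halo profiles as functions of $z=r/R_s$.}\label{tab:halo}
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
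\toprule
Halo & $\rho/\rho_s$ & $J(z)$ & $\delta$\\
\midrule
NFW & $1/[z(1+z)^2]$ & $\ln(1+z)-z/(1+z)$ & $0$\\
TF, $z\le1$ & $\sin(\pi z)/(\pi z)$ & $(\sin\pi z-\pi z\cos\pi z)/\pi^3$ & \\
TF, $z>1$ & $0$ & $1/\pi^2$ & $0$\\
PI & $1/(1+z^2)$ & $z-\arctan z$ & $8\pi\rho_sR_s^2$\\
\bottomrule
\end{tabular}
\end{table*}

Admissibility fixes the tail of the potential. On the right end $V_\ell=(v/r)\,dv/dr+\lambda e^{2\Phi}/r^2$. Here $v\to v_\infty=e^{\Phi_\infty}\sqrt{1-\delta}$, and Cauchy's estimate gives $r\,dv/dr\to0$ in smaller sectors. Take $0<\alpha<\alpha_0/2$ and $X$ large. For $x$ in the sector $\Sigma=\{|\arg(x-X)|\le\alpha\}$, the Picard iterates of $dr/dx=v(r)$ stay in $|\arg(r-r(X))|\le2\alpha$. They converge to an analytic function $r(x)$ with $r/x\to v_\infty$. Hence $V_\ell$ is analytic in $\Sigma$, and there
\begin{equation}
x^2V_\ell\to\nu^2-\frac14,\qquad \nu=\sqrt{\frac14+\frac{\lambda}{1-\delta}}\ \ge\frac12 .\label{tail}
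\end{equation}
The same holds on the left end. In particular $V_\ell$ is bounded, integrable and square integrable.

\section{Scalar-Wave Scattering and Reconstruction of the Geometry}\label{sec:4}

We drop the index $\ell$ when it is fixed. A tilde marks a second admissible wormhole, and $\kappa$ is a positive real number.

\subsection{Jost Solutions and the Zero-Frequency Threshold}

Let $f_\pm(x,\omega)$ be the solutions of \eqref{Helm} asymptotic to $e^{\pm i\omega x}$ as $x\to\pm\infty$. For $\im\omega\ge0$, $\omega\ne0$, the function $m=e^{-i\omega x}f_+$ satisfies
\begin{align}
m(x)&=1+\int_0^\infty\frac{e^{2i\omega s}-1}{2i\omega}\,(Vm)(x+s)\,ds,\label{Volt}\\
m'(x)&=-\int_0^\infty e^{2i\omega s}(Vm)(x+s)\,ds.\label{Volt2}
\end{align}
The first kernel is bounded by $\min(s,1/|\omega|)$, so iteration gives
\begin{equation}
|m-1|\le\exp\Big[\int_0^\infty\!\min\Big(s,\frac1{|\omega|}\Big)|V(x+s)|\,ds\Big]-1.\label{mb}
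\end{equation}
Thus $m$ and $m'$ are analytic for $\im\omega>0$ and continuous up to the real axis except at $0$. At fixed $x$ and large $|\omega|$ we have $m=1+O(1/|\omega|)$ and $m'=O(1)$. At small $|\omega|$ the integral in \eqref{mb} is $O(\ln(1/|\omega|))$ by \eqref{tail}, so $m$ and $m'$ grow at most like a power of $1/|\omega|$. The same statements hold for $e^{i\omega x}f_-$.

The solutions are also real analytic in $\omega$ on $(0,\infty)$. Indeed, for $x\ge X$ replace the ray $s>0$ in each iterate of \eqref{Volt} by the ray $\arg s=\alpha$. The new series converges to an analytic function on $-\alpha<\arg\omega<\pi-\alpha$. By Cauchy's theorem it agrees term by term with the old one on $0<\arg\omega<\pi-\alpha$. The differential equation carries this continuation to every $x$.

Define the transmission amplitude $T$ by
\begin{equation}
\frac1T=\frac{f_-f_+'-f_-'f_+}{2i\omega},\label{T}
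\end{equation}
and put $u=Tf_-$. For real $\omega\neq0$, the reflection amplitude $R$ and the greybody factor $\Gamma$ are given by
\begin{gather}
u(x,\omega)=f_+(x,-\omega)+R(\omega)f_+(x,\omega),\label{R}\\
\Gamma=|T|^2=1-|R|^2 .
\end{gather}
Both are real analytic on $(0,\infty)$, so their values on one interval determine them.

The function $1/T$ has no zero with $\im\omega>0$. At such a zero, \eqref{SL} would have a solution decaying exponentially at both ends. Then $\omega^2\int r^2|\zeta|^2=\int(r^2|\zeta'|^2+\lambda N^2|\zeta|^2)>0$, which forces $\omega$ to be real.

We need two facts about the threshold $\omega=i\kappa\to0$. For the first, take $\zeta=f_+(x,i\kappa)/r$. By \eqref{SL}, $r^2\zeta\zeta'$ is strictly increasing, and it tends to zero at $+\infty$. Hence $\zeta>0$ and $\zeta'<0$ everywhere. Equation~\eqref{SL} then shows that $r^2|\zeta'|$ decreases, and $\zeta(x)=\int_x^\infty|\zeta'|$ gives
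\begin{equation}
-\frac{\zeta'}{\zeta}\ge\frac1{L(x)},\qquad L(x)=r(x)^2\int_x^\infty\frac{dy}{r(y)^2}<\infty.\label{cap}
\end{equation}
In the same way $f_-/r$ is positive and increasing. The diagonal Green function therefore satisfies
\begin{equation}
0<\mathcal G\equiv\frac{Tf_-f_+}{2\kappa}=\Big(\frac{f_-'}{f_-}-\frac{f_+'}{f_+}\Big)^{-1}\le L(x)\label{G}
\end{equation}
for all $\kappa$. This bound comes from the growth of the area at the ends, and it fails for general inverse-square potentials.

The second fact is that, at each fixed $x$,
\begin{equation}
f_+(x,i\kappa)=\kappa^{1/2-\nu+o(1)}\qquad(\kappa\to0),\label{thr}
\end{equation}
and likewise for $f_-$ with the exponent of the left end. To prove it, let $g_\mu=(2\kappa x/\pi)^{1/2}K_\mu(\kappa x)$, where $K_\mu$ is the modified Bessel function. Then $f_+/g_\mu\to1$ at infinity, and
\begin{equation}
(f_+'g_\mu-f_+g_\mu')'=\Big(V-\frac{\mu^2-1/4}{x^2}\Big)f_+g_\mu .
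\end{equation}
Fix $0<\eta<1/2$. By \eqref{tail}, the right side is positive for $\mu=\nu-\eta$ and negative for $\mu=\nu+\eta$ on a half-line $x\ge X_\eta$ independent of $\kappa$. Integrating from infinity shows that $f_+/g_\mu$ is monotonic, so $g_{\nu-\eta}\le f_+\le g_{\nu+\eta}$ there. Moreover $g_\mu(X_\eta)$ is asymptotic to a positive multiple of $\kappa^{1/2-\mu}$.

To move from $X_\eta$ to $x$, note that $y=f_+'/f_+$ solves $y'=V+\kappa^2-y^2$ on the whole line. It must obey $y^2\le\sup|V|+\kappa^2$, since otherwise it would blow up at a finite point. The ratio $f_+(x)/f_+(X_\eta)$ thus stays between positive constants as $\kappa\to0$. Since $\eta$ is arbitrary, \eqref{thr} follows.

Finally we obtain a dispersion relation. For a large integer $q$, the function $T^{-1}[\omega/(\omega+i)]^q$ is bounded and has no zeros in the upper half-plane. It is continuous and nonzero on the real axis away from $0$, and it tends to $1$ at infinity. By the canonical factorization of bounded analytic functions \cite{Duren}, it is a bounded outer function times $e^{-ic/\omega}$ with $c\ge0$. If $c>0$, then $1/T(i\kappa)$ is exponentially small as $\kappa\to0$. But \eqref{G} and \eqref{thr} give $1/T(i\kappa)\to\infty$. Hence $c=0$. Since $\omega/(\omega+i)$ is also outer, $\ln|T|$ is the Poisson integral of its boundary values:
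\begin{equation}
\ln|T(\omega)|=\frac{\im\omega}{2\pi}\int_{-\infty}^{\infty}\frac{\ln\Gamma(s)}{|s-\omega|^2}\,ds\le0 .\label{Poisson}
\end{equation}

\subsection{The Greybody Factor as a Phase at the Throat}

Let the wormhole be symmetric, so that $r'(0)=0$ and $f_-(x)=f_+(-x)$. Define the throat admittance
\begin{equation}
Y(\omega)=\frac{f_+'(0)}{i\omega f_+(0)}=1+\frac{m'(0)}{i\omega\,m(0)} .\label{Y}
\end{equation}
For $\im\omega>0$, multiply \eqref{SL} by $\bar\zeta$, with $\zeta=f_+/r$, and integrate over $x>0$. This gives
\begin{equation}
\frac{f_+'(0)\overline{f_+(0)}}{i\omega}=\frac{iI_1}{\omega}-i\omega I_2 ,
\end{equation}
where $I_1=\int_0^\infty(r^2|\zeta'|^2+\lambda N^2|\zeta|^2)$ and $I_2=\int_0^\infty r^2|\zeta|^2$. Both terms have positive real part, so $f_+(0)\ne0$ and $\re Y>0$. For real $\omega\ne0$, flux conservation $\im(\bar f_+f_+')=\omega$ gives $|f_+(0)|^2\re Y=1$. The phase $\beta=\arg Y$ therefore lies in $(-\pi/2,\pi/2)$. On the real axis it is odd, and it is real analytic away from $0$.

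By \eqref{T}, $1/T=f_+(0)^2Y$. For real frequencies this gives $|T|=\re Y/|Y|$, that is,
\begin{equation}
\Gamma(\omega)=\cos^2\beta(\omega).\label{cos}
\end{equation}
The intensity measured at infinity thus gives a phase at the throat, up to sign. In the notation of Gesztesy and Simon \cite{GS}, $1/2-\beta/\pi$ is the $\xi$ function at $x=0$.

Equations \eqref{Volt2} and \eqref{Y} give, for large real $\omega$,
\begin{equation}
\omega(Y-1)=i\int_0^\infty e^{2i\omega x}V\,dx+O(1/\omega).\label{Yas}
\end{equation}
Hence $\omega\beta$ is bounded and square integrable. The bounded harmonic function $\im\ln Y$ is the Poisson integral of its boundary values, and $\ln Y\to0$ at $i\infty$. It follows that
\begin{equation}
\ln Y(\omega)=\frac2\pi\int_0^\infty\frac{s\,\beta(s)}{s^2-\omega^2}\,ds,\qquad\im\omega>0.\label{Schwarz}
\end{equation}

It remains to fix the sign of $\beta$. Suppose that two symmetric wormholes have $\Gamma=\tilde\Gamma$ on an interval. There $(\beta-\tilde\beta)(\beta+\tilde\beta)=0$ by \eqref{cos}, so by analyticity one factor vanishes on all of $(0,\infty)$. If $\tilde\beta=-\beta$, then \eqref{Schwarz} gives $Y\tilde Y=1$. This is impossible, because \eqref{cap} implies
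\begin{equation}
Y(i\kappa)\ge\frac1{\kappa L(0)}\to\infty\qquad(\kappa\to0)\label{Ylow}
\end{equation}
for both wormholes. Hence $\beta=\tilde\beta$.

The argument allows any number of perfect-transmission resonances, which do occur in symmetric wormholes \cite{FFT}. If there are none, then $\beta$ has one sign, and \eqref{Schwarz} and \eqref{Ylow} give simply $\beta=\arccos\sqrt\Gamma$.

\subsection{Uniqueness and Stability of the Potential}

Consider any two symmetric wormholes. Let $M$ bound both $\int_0^\infty|V|\,dx$ and $\int_0^\infty|\tilde V|\,dx$. We work on the line $\omega=s+i\kappa$ with $\kappa=10M$, and define
\begin{gather}
D=e^{-2\kappa x}(V-\tilde V),\qquad Q=\frac{m(x)\tilde m(x)}{m(0)\tilde m(0)},\\
\hat D_t(s)=\int_t^\infty D(x)e^{2isx}dx .
\end{gather}
Integrate $(f_+'\tilde f_+-f_+\tilde f_+')'=(V-\tilde V)f_+\tilde f_+$ over $x>0$, divide by $f_+(0)\tilde f_+(0)$, and insert $Q(x)=1+\int_0^xQ'$. The outcome is
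\begin{equation}
-i\omega(Y-\tilde Y)=\hat D_0(s)+\int_0^\infty Q'(t,\omega)\hat D_t(s)\,dt .\label{key}
\end{equation}

On this line \eqref{mb} gives $|m-1|\le e^{1/10}-1<1/9$ for $x\ge0$, so $|m(x)/m(0)|\le5/4$. With \eqref{Volt2} we get $|Y-1|\le1/8$, the same bound for $\tilde Y$, and
\begin{equation}
|Q'(t,\omega)|\le\frac{25}{16}\int_0^\infty e^{-2\kappa y}(|V|+|\tilde V|)(t+y)\,dy .
\end{equation}
The right side is independent of $s$, and its integral over $t>0$ is at most $25M/(16\kappa)=5/32$.

Write $\|\cdot\|$ for the norm of $L^2(0,\infty)$ and $\|\cdot\|_\kappa$ for the $L^2$ norm in $s\in\mathbb R$ along the line. By Plancherel's theorem $\|\hat D_t\|_\kappa\le\sqrt\pi\|D\|$, with equality at $t=0$. Minkowski's inequality applied to \eqref{key} gives
\begin{equation}
\frac{27}{32}\sqrt\pi\,\|D\|\le\|\omega(Y-\tilde Y)\|_\kappa\le\frac98\,\|\omega(\ln Y-\ln\tilde Y)\|_\kappa .
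\end{equation}
The second step uses $|e^z-e^{w}|\le\max(|e^z|,|e^w|)\,|z-w|$.

Let $g(s)=s[\beta(s)-\tilde\beta(s)]$, a real even function. By \eqref{Schwarz},
\begin{equation}
\omega(\ln Y-\ln\tilde Y)=\frac1\pi\int_{-\infty}^\infty\frac{g(y)}{y-\omega}\,dy .
\end{equation}
This is $2i$ times the positive-frequency part of $g$, so its norm on any horizontal line is at most $2\|g\|$. Altogether $\|D\|\le8\|g\|/(3\sqrt\pi)\le2\|g\|$. We have proved the following.

\result{1}{For any two symmetric admissible wormholes, with $M$ as above,
\begin{equation}
\big\|e^{-20Mx}(V_\ell-\tilde V_\ell)\big\|\le2\,\big\|\omega(\beta_\ell-\tilde\beta_\ell)\big\| .\label{stab}
\end{equation}
In particular, if $\Gamma_\ell=\tilde\Gamma_\ell$ on a frequency interval, then $V_\ell=\tilde V_\ell$ everywhere.}

The potential can also be constructed. The half-line problem with $\psi'(0)=0$ has Green function $i/(\omega Y)$ at the origin. This is analytic for $\im\omega>0$, continuous up to $\omega>0$, and bounded on the imaginary axis by \eqref{Ylow}. Its spectral measure is therefore $(2/\pi)\re(1/Y)\,d\omega$ on $\omega>0$, with no point masses. Put
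\begin{equation}
F(x,y)=\frac2\pi\int_0^\infty\Big(\re\frac1Y-1\Big)\cos\omega x\,\cos\omega y\,d\omega .
\end{equation}
The integral converges absolutely, by \eqref{Yas} and the local finiteness of the measure. The Gel'fand-Levitan theorem \cite{GL,FY} states that for each $x>0$ the linear equation
\begin{equation}
\mathcal K(x,y)+F(x,y)+\int_0^x\mathcal K(x,t)F(t,y)\,dt=0\label{GL}
\end{equation}
has a unique solution on $0\le y\le x$, and that $V(x)=2\frac{d}{dx}\mathcal K(x,x)$. Equations \eqref{cos}, \eqref{Schwarz} and \eqref{GL} thus lead from $\Gamma_\ell$ to $V_\ell$.

\subsection{Recovery of the Redshift Function, the Shape Function and the Halo}

Suppose that $V_{\ell_1}$ and $V_{\ell_2}$ are known, with $\ell_1\ne\ell_2$. Equation \eqref{V} gives
\begin{equation}
W=\frac{V_{\ell_1}-V_{\ell_2}}{\lambda_1-\lambda_2},\qquad V_0=V_{\ell_1}-\lambda_1W .\label{sep}
\end{equation}
Let $w$ solve $w''=V_0w$ with $w(0)=1$ and $w'(0)=0$. Since $r''=V_0r$, $r'(0)=0$ and $N(\infty)=1$, we obtain
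\begin{gather}
\frac1{r_0}=\lim_{x\to\infty}w\sqrt W,\qquad r=r_0w,\label{rec1}\\
e^\Phi=r\sqrt W,\qquad \epsilon=r\Big(1-\frac{w'^2}{w^2W}\Big).\label{rec2}
\end{gather}
Equations \eqref{E1} and \eqref{E2} then give $\rho$ and $p_r$. The deficit $\delta$ need not be known in advance.

A single multipole is never enough. For $\ell=0$ the potential does not involve $N$, which can be changed freely on a bounded interval. For $\ell\ge1$, take a smooth even function $h$ that equals $1$ outside a bounded interval and is close to $1$ in $C^2$. Set
\begin{equation}
\tilde r=hr,\qquad \tilde N^2=h^2N^2-\frac h\lambda\,(r^2h')' .\label{iso}
\end{equation}
This is a symmetric admissible wormhole. Because $\tilde r''/\tilde r=r''/r+(r^2h')'/(r^2h)$, it has $\tilde V_\ell=V_\ell$. If $h(0)\ne1$, even $r_0$ is different.

One multipole does suffice among symmetric wormholes with zero redshift and a given $\delta$. In that class $\tilde V_\ell=V_\ell$ implies that $h=\tilde r/r$ satisfies $(r^2h')'=\lambda(h-1/h)$, with $h'(0)=0$ and $h(\infty)=1$. If $h(0)>1$ then $h$ is nondecreasing for $x>0$, and if $h(0)<1$ it is nonincreasing. Both contradict $h(\infty)=1$. Hence $h(0)=1$, and so $h\equiv1$. Together with Result 1, this establishes our main conclusion.

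\result{2}{Among symmetric admissible wormholes, the greybody factors of any two distinct multipoles, each given on any frequency interval, determine $r_0$, $\Phi$, $\epsilon$, $\rho$ and $p_r$ everywhere. For each such wormhole and each single $\ell$, an infinite-dimensional family of others has the same $R_\ell$ and $T_\ell$ at all frequencies. If $\Phi=0$ and $\delta$ are prescribed, any one greybody factor suffices.}

In particular, no choice of redshift functions and halo parameters lets an NFW wormhole imitate a TF or PI wormhole in two multipoles.

\subsection{Wormholes Without Mirror Symmetry}

Now let the two sides be arbitrary. Consider two wormholes with the same $\delta$ at the observer's end $x\to+\infty$. Suppose that $R=\tilde R$ on an interval, and hence for all real $\omega\ne0$. At fixed $x$ define
\begin{equation}
P(\omega)=\frac{\tilde uf_+-u\tilde f_+}{2i\omega},
\end{equation}
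which is analytic for $\im\omega>0$. On the real axis the reflected terms in \eqref{R} cancel, leaving $P=\im(\overline{\tilde f_+}f_+)/\omega$. This is real and even, so Schwarz reflection extends $P$ to an even analytic function on $\mathbb C\setminus\{0\}$.

By \eqref{Poisson}, $|T|\le1$ and $|\tilde T|\le1$ in the upper half-plane. The bounds following \eqref{mb} then show that $P\to0$ at infinity and that $P$ has at most a pole at $0$. Thus $P$ is a polynomial in $\omega^{-2}$ without constant term. On the imaginary axis,
\begin{equation}
P(i\kappa)=\mathcal G\,\frac{\tilde f_+}{f_+}-\tilde{\mathcal G}\,\frac{f_+}{\tilde f_+}.
\end{equation}
Since $\nu=\tilde\nu$ at the observer's end, \eqref{G} and \eqref{thr} give $P(i\kappa)=O(\kappa^{-\eta})$ for every $\eta>0$. Therefore $P\equiv0$, and $u/f_+=\tilde u/\tilde f_+$ for all $x$. At $\omega=i\kappa$ we have $(u/f_+)'=2\kappa/f_+^2$. It follows that $f_+=\tilde f_+$ and $V=\tilde V$.

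If this holds for two multipoles, \eqref{sep} shows that $W$ and $V_0$ agree. Then $h=\tilde r/r=\tilde N/N$ satisfies $(r^2h')'=0$ and $h(+\infty)=1$, so
\begin{equation}
h(x)=1+C\int_x^\infty\frac{dy}{r(y)^2}\label{h}
\end{equation}
for a constant $C$. Conversely, every positive $h$ of this form leaves all the $V_\ell$ unchanged.

\result{3}{Let two admissible wormholes have the same $\delta$ at $x\to+\infty$. Their reflection amplitudes at that end agree on a frequency interval for two multipoles if and only if their metrics differ by a conformal factor $h^2$ with $h$ of the form \eqref{h}. If their clock rates $N(-\infty)$ also agree, the metrics coincide on both sides.}

Once this one number is supplied, the halo in the far universe is determined by reflection measurements in ours.

\subsection{Sum Rules for the Halo}

Define the integrated opacity
\begin{equation}
\mathcal O_\ell=-\int_0^\infty\ln\Gamma_\ell(\omega)\,d\omega .
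\end{equation}
Equations \eqref{Volt}, \eqref{Volt2} and \eqref{T} give $1/T(i\kappa)=1+(2\kappa)^{-1}\int V\,dx+o(1/\kappa)$ as $\kappa\to\infty$. Multiply \eqref{Poisson} at $\omega=i\kappa$ by $-\kappa$ and use monotone convergence. After an integration by parts,
\begin{equation}
\mathcal O_\ell=\frac\pi2\int_{-\infty}^\infty V_\ell\,dx=\frac\pi2\int_{-\infty}^\infty\frac{r'^2+\lambda N^2}{r^2}\,dx .\label{trace}
\end{equation}
Integrating \eqref{E1} and \eqref{E2} over the line gives
\begin{align}
4\pi\int N^2(\rho-p_r)\,dx&=\int\frac{N^2-2r'^2}{r^2}\,dx,\\
\mathcal A\equiv\int(\rho+p_r)\,dx&=-\frac1{4\pi}\int\frac{r'^2}{N^2r^2}\,dx .
\end{align}
The second line is the standard expression for the averaged null energy along a radial light ray of unit Killing energy. Comparing with \eqref{trace}, and writing $dl=N\,dx$ for proper length, we obtain the following.

\result{4}{Every admissible wormhole, symmetric or not, satisfies
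\begin{gather}
\mathcal O_1-5\,\mathcal O_0=4\pi^2\int e^\Phi(\rho-p_r)\,dl,\label{s1}\\
\frac{\mathcal O_0}{\sup N^2}\le-2\pi^2\mathcal A\le\frac{\mathcal O_0}{\inf N^2}.\label{s2}
\end{gather}
For zero redshift, $\mathcal O_0=-2\pi^2\mathcal A$ and
\begin{equation}
\mathcal O_1-7\,\mathcal O_0=8\pi^2\int\rho\,dl .\label{s3}
\end{equation}}

Equation \eqref{s3} gives the column density through the halo without any inversion. A zero-redshift wormhole with $\rho\ge0$ has $\mathcal O_1/\mathcal O_0\ge7$, with equality only when $\rho\equiv0$. Two examples check the constants. For $\Phi=0$ and $\epsilon=r_0$, Eq.~\eqref{trace} gives $\mathcal O_\ell=(2\pi/r_0)(\lambda+1/3)$, and the ratio is $7$. For the Ellis wormhole, where $r^2=x^2+r_0^2$ and $\rho=p_r$, it gives $\mathcal O_\ell=\pi^2(2\lambda+1)/(4r_0)$, and the ratio is $5$.

For two copies of \eqref{MT}, Eq.~\eqref{trace} becomes
\begin{equation}
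\mathcal O_\ell=\pi\int_{r_0}^\infty e^\Phi\Big(\sigma+\frac\lambda\sigma\Big)\frac{dr}{r^2},\qquad\sigma=\sqrt{1-\frac\epsilon r}.
\end{equation}
If $\rho\ge0$ then $\sigma<1$. On that range $\sigma+\lambda/\sigma$ is increasing for $\lambda=0$ and decreasing for $\lambda\ge2$. Hence, at fixed $r_0$ and for any fixed $\Phi(r)$, adding halo mass strictly lowers $\mathcal O_0$ and strictly raises every $\mathcal O_\ell$ with $\ell\ge1$. This isolates the halo's contribution to the mode suppression discussed in \cite{source}, for every density profile.

\section{Comparison Between Null Geodesics and Scalar-Wave Data}\label{sec:5}

An equatorial null geodesic with impact parameter $b$ obeys
\begin{equation}
\Big(\frac{dx}{dt}\Big)^2=1-b^2W(x),\qquad\frac{d\varphi}{dt}=bW(x).
\end{equation}
The first expression is the limit of $n_{\rm eff}^2$ as $\omega\to\infty$ with $\lambda/\omega^2\to b^2$. Only $W$ appears. Replacing $(N,r)$ by $(hN,hr)$, for any smooth positive $h$ equal to $1$ outside a bounded interval, therefore changes no deflection angle, time delay or shadow seen from infinity. In general it does change the density.

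The electromagnetic potential $\lambda W$ used in \cite{Kon} has the same invariance, so the need there for independent knowledge of $\Phi$ persists beyond the WKB approximation. The scalar field removes this degeneracy through the term $r''/r$, which geometric optics discards.

\subsection{Photon Spheres and Shadows from the Greybody Factors}

Circular null orbits are the critical points of $W(x)$. Since $W$ is positive and vanishes at both ends, it attains a maximum. A ray from infinity crosses the wormhole exactly when
\begin{equation}
b<b_c=\min_x\,(r/N).
\end{equation}
For zero redshift $b_c=r_0$. For the cored profile with $A\ge0$, $b_c=r_0/(1+A/2)$. For the Teo profile, $b_c=r_0e^{a/r_0}$ if $a\le r_0$ and $b_c=ae$ otherwise. That the throat can act as a photon sphere is known \cite{Shaikh}. The absence of photon spheres reported in \cite{source} for the first two profiles comes from differentiating with respect to $r$, which is not a regular coordinate at the throat.

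For a symmetric wormhole, the orbit at $x=0$ can be read off without solving \eqref{GL}. Equations \eqref{Volt2} and \eqref{Y} give $\kappa^2\ln Y(i\kappa)\to V(0)/2$. Combined with \eqref{Schwarz}, this is a form of the trace formula of \cite{GS}. Subtracting the cases $\ell=1$ and $\ell=0$ yields
\begin{equation}
\frac{N(0)^2}{r_0^2}=\frac2\pi\lim_{\kappa\to\infty}\int_0^\infty\frac{\omega\,[\beta_1(\omega)-\beta_0(\omega)]}{1+\omega^2/\kappa^2}\,d\omega .
\end{equation}
When $W$ peaks at the throat, the left side is $b_c^{-2}$. The monopole and dipole greybody factors then give the shadow radius directly.

\section{Summary and Discussion}\label{sec:6}

Reference~\cite{source} proposed that scalar waves can distinguish a few wormhole-halo models. We have shown that they distinguish all symmetric admissible models from one another. Two intensity spectra suffice and one does not. Since $\Gamma_\ell=1-|R_\ell|^2$, both can be measured on one side of the throat. With phases, the symmetry assumption can be dropped at the cost of one constant, which no scalar scattering amplitude detects. The step that makes this work for long-range halos is the threshold bound \eqref{cap}. It fixes the sign in the phase retrieval, and with \eqref{thr} it excludes the ambiguities of inverse-square potentials.

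The results have definite limits. They concern a minimally coupled test field on a static spherical background, and two multipoles must be resolved separately. Uniqueness from a finite band rests on analytic continuation, for which we claim no stability. The estimate \eqref{stab} uses the signed phase at all frequencies, and it is a direct bound in terms of intensities when there are no perfect-transmission resonances. It controls $r/r_0$ and $N/r$ on bounded intervals, but not the limit that fixes the overall scale in \eqref{rec1}. The sum rules need neither continuation nor a choice of sign.

The reconstruction of the metric uses no field equations, which enter only when the geometry is translated into $\rho$ and $p_r$. It therefore applies equally in modified gravity and to laboratory analogues that realize Eq.~\eqref{SL}. Whether the total absorption cross section alone determines a symmetric wormhole, and what survives for rotating wormholes, remain open questions.

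\end{document}
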